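\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
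\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}\ }

\title{A sharp rate of convergence for mean-field optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the problem of optimally stopping $n$ weakly interacting jump-diffusions in $\R^d$ converges to its mean-field limit. For Lipschitz data and under a moment condition, the two values differ by at most a constant times $n^{-1/2}$ if $d=1$, $n^{-1/2}\log n$ if $d=2$, and $n^{-1/d}$ if $d\ge3$. These rates are optimal, up to a factor $\sqrt{\log n}$ when $d=2$. The empirical measure may enter every coefficient, the noise may be degenerate, and neither convexity nor uniqueness of optimizers is assumed. The proof compares the particles with one-particle nonlinear Snell envelopes, and rests on a uniform law of large numbers for families of supermartingales.
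\end{abstract}

\section{Introduction}

For diffusions that interact through their empirical measure, propagation of chaos comes with an explicit rate. When the coefficients are Lipschitz for the $1$-Wasserstein distance, the coupling with independent copies (Sznitman \cite{s91}) shows that the empirical measure approaches its limit as fast as that of an independent sample. By Fournier and Guillin \cite{fg15}, the error is then at most of order
\begin{equation}\label{rate}
r_n:=n^{-1/2}\ \text{ if } d=1,\qquad r_n:=n^{-1/2}\log(1+n)\ \text{ if } d=2,\qquad r_n:=n^{-1/d}\ \text{ if } d\ge3.
\end{equation}

Does this rate survive when a planner, who observes all the particles, decides when to stop each of them? The planner faces a multiple optimal stopping problem in the sense of Kobylanski et al.\ \cite{kqr11}. Its mean-field version was introduced by Talbi, Touzi and Zhang \cite{ttz1,ttz2}, who proved in \cite{ttz3} the convergence of the values and of the optimal strategies. He \cite{he23} extended the limit theory to non-Markov dynamics and common noise, Bayraktar et al.\ \cite{beh26} to a constraint on the surviving mass, and Cardaliaguet et al.\ \cite{cjs26} treated a model that combines stopping and drift control. These convergence theorems are qualitative. Finite state spaces in discrete time are considered by Magnino et al.\ \cite{mzl25}. For the problem of \cite{ttz3} we know of no rate, sharp or not.

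More is known when the planner controls the drift and does not stop. The limit theory of Lacker \cite{l17} was quantified by Cardaliaguet et al.\ \cite{cdjs23} and Daudin et al.\ \cite{ddj24}, and Munoz \cite{m26} recently obtained the optimal rate for Lipschitz costs on the torus. His proof attaches a mean-field competitor to each realization of the particle system. It uses the smoothing of a nondegenerate additive noise. In a stopping problem the noise is switched off at times chosen by the planner, and the flow of measures may jump.

Our starting point is an idea of Djehiche, Dumitrescu and Zeng \cite{ddz21}. To prove propagation of chaos for mean-field reflected BSDEs, they write each particle as a nonlinear Snell envelope in the filtration of the whole system. They compare it with the envelope in which the empirical measure is replaced by a deterministic flow. This comparison is uniform over stopping times, so it does not matter how these depend on the other particles. The planner's criterion is a nonlinear function of the empirical measure and does not split into one-particle stopping problems. However, once the interaction is frozen, one-particle Snell envelopes describe by duality the set of attainable laws, and this is where we use the comparison.

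\paragraph{Main contributions.} First, we show that, whatever the planner does, the flow of empirical measures lies within mean distance $Cr_n$ of the set of flows of stopped McKean--Vlasov processes (Theorem \ref{flows}). As a consequence, the $n$-particle value $V^n$ and the mean-field value $V$ satisfy
\[
|V^n(\bz)-V(L_n[\bz])|\le Cr_n ,
\]
where $L_n[\bz]$ is the empirical measure of the initial configuration. Nearly optimal strategies produce flows close to nearly optimal mean-field flows (Theorem \ref{main}). The dynamics may have jumps and a degenerate, measure-dependent volatility. The rate cannot be improved for $d\ne2$ (Proposition \ref{sharp}). For $d=2$ our upper and lower bounds differ by a factor $\sqrt{\log n}$, and we do not close this gap. We do not treat common noise or the additional drift control of \cite{cjs26}.

Second, we prove a uniform law of large numbers for families of approximate supermartingales (Theorem \ref{LLN}). It is needed because the relevant Snell envelope depends on the whole realization of the system. The difficulty is that, when two envelopes differ by $\eps$, the usual estimate controls the difference of their martingale parts only by $\sqrt\eps$. We show that the loss is paid for by their compensators, which have the favourable sign. The argument is a form of Dudley's chaining \cite{d67}; see \cite{rst15} for chaining with martingales. Offsetting a fluctuation by a negative term is familiar in statistical learning \cite{lrs15}. Bounding a stopped reward through the Doob decomposition of its Snell envelope is the dual method of Rogers \cite{r02} and Haugh and Kogan \cite{hk04}, which Belomestny \cite{b13} combined with chaining for independent samples.

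\paragraph{Organization of the paper.} Section 2 introduces the mean-field problem and gives a criterion, in terms of Snell envelopes, for a flow to be nearly attainable. Section 3 introduces the particle system and the supermartingales attached to it. Section 4 contains the law of large numbers, the convergence results and their optimality. Routine estimates are collected in the Appendix.

\paragraph{Notation.} The time interval is $[0,1]$; any other interval reduces to it by a linear time change. A \emph{noise} on a filtered probability space satisfying the usual conditions is a pair $(B,N)$ whose increments after $t$ are independent of $\mathcal F_t$. Here $B$ is a $d$-dimensional Brownian motion and $N$ is an independent Poisson random measure with compensator $\nu(de)dt$, where $\nu$ is $\sigma$-finite on $\R^*$. The compensated measure is $\tilde N$.
\begin{itemize}
\item $\bS:=\R^d\times\{0,1\}$, with points $z=(x,\iota)$, where $\iota=1$ means ``not yet stopped''. We set $w(z):=1+|x|^2$ and $L_n[\bz]:=\frac1n\sum_i\delta_{z^i}$. Functions on $\R^d$ are viewed as functions on $\bS$.
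\item For $\phi:\bS\to\R$, we let $|\phi|_{\Lip}$ be the maximum over $\iota$ of $|\phi(0,\iota)|$ and of the Lipschitz constant of $\phi(\cdot,\iota)$. Also, $|\phi|_w:=\sup|\phi|/w\le2|\phi|_{\Lip}$ and $\partial\phi(x):=\phi(x,0)-\phi(x,1)$.
\item $\M$ is the space of signed measures $\pi$ on $\bS$ with $\la w,|\pi|\ra<\infty$, with the separable norm $\|\pi\|:=\sup\{\la\phi,\pi\ra:|\phi|_{\Lip}\le1\}$.
\item $\Pc$ is the set of probability measures in $\M$, and $\Pc_L:=\{m\in\Pc:\la w^6,m\ra\le L\}$. On $\Pc$, the $1$-Wasserstein distance satisfies $\mathcal W_1(m,m')\le\|m-m'\|$.
\item For flows $\mu,\mu':[0,1]\to\M$, we set $\dd(\mu,\mu')^2:=\int_0^1\|\mu_t-\mu'_t\|^2dt+\|\mu_1-\mu_1'\|^2$. The distance from $\mu$ to a set of flows $\Ac$ is $\dd(\mu,\Ac)$.
\item $D:=\max(d,3/2)$, and \eqref{rate} is used for all real $n\ge1$.
\item $C$ is a constant that depends only on $d$, on $L$ below, and on the parameter $\Lambda$ in statements that involve one.
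\end{itemize}

\section{The mean-field stopping problem and its Snell envelopes}

The data are Borel functions $b,\sigma$ on $[0,1]\times\bS\times\Pc$ and $c$ on $[0,1]\times\bS\times\Pc\times\R^*$, with values in $\R^d$, $\R^{d\times d}$ and $\R^d$ respectively, and the reward
\[
\Jc(\mu):=\int_0^1F(t,\mu_t)\,dt+G(\mu_1).
\]
The following conditions are in force throughout.

\begin{Assumption}\label{A}
There is a constant $L\ge1$ such that:
\begin{itemize}
\item[(i)] for $\varphi\in\{b,\sigma\}$, we have $|\varphi(t,0,\iota,\delta_{(0,0)})|\le L$ and
\[
|\varphi(t,x,\iota,m)-\varphi(t,x',\iota,m')|\le L(|x-x'|+\|m-m'\|);
\]
\item[(ii)] $c(\cdot,e)$ satisfies the same bounds with $\ell(e)$ in place of $L$, where $\ell\le L$ and $\int\ell^2d\nu\le L$;
\item[(iii)] $F$ is Borel, $F(\cdot,\delta_{(0,0)})$ is integrable, and $F(t,\cdot)$ and $G$ are $L$-Lipschitz on $(\Pc,\|\cdot\|)$.
\end{itemize}
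\end{Assumption}

In particular, $\Jc$ is $2L$-Lipschitz for $\dd$. We extend $b,\sigma,c$ from $\Pc$ to $\M$ by McShane's formula, applied to each coordinate over a countable dense set. This preserves measurability and multiplies the Lipschitz constants by at most $d$.

\begin{Definition}
A \emph{rule} with initial law $m\in\Pc$ consists of a filtered space with a noise $(B,N)$, an $\mathcal F_0$-measurable $(X_0,I_{0-})$ of law $m$, and a stopping time $\tau$ with values in $[0,1]\cup\{\infty\}$, equal to $\infty$ on $\{I_{0-}=0\}$. Its state $Z=(X,I)$ and its flow $m^\tau_t:=\P_{Z_t}$ are given by $I_t:=I_{0-}\ind_{\{t<\tau\}}$ and
\begin{equation}\label{MKV}
dX_t=b(t,Z_t,m^\tau_t)dt+\sigma(t,Z_t,m^\tau_t)dB_t+\int_{\R^*}c(t,Z_{t-},m^\tau_{t},e)\tilde N(dt,de).
\end{equation}
The rule is \emph{simple} if the filtration is generated by the initial state, the noise and an independent finite lottery drawn at time $0$. We write $\Ac(m)$ and $\Ac^\circ(m)$ for the sets of flows of all rules and of simple rules, and $V(m):=\sup_{\Ac(m)}\Jc$.
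\end{Definition}

For fixed $\tau$, equation \eqref{MKV} has a unique solution by Picard iteration, because $\|\P_{(X_t,I_t)}-\P_{(X'_t,I_t)}\|\le\E|X_t-X'_t|$.

\begin{Remark}
Functions that are Lipschitz for $\mathcal W_1$ are Lipschitz for $\|\cdot\|$. The model of \cite{ttz3} is the case where $c=0$, the coefficients $b,\sigma$ vanish for $\iota=0$, the reward $G$ depends only on the law of the position, and $F(t,m)=\int f(t,x,m)\,m(dx,1)$. Such an $F$ satisfies (iii) if $f$ is Lipschitz in $(x,m)$ and $f(t,0,m)$ is bounded.
\end{Remark}

\subsection{Frozen environments and exit laws}

Fix $m\in\Pc_L$. We work on a time grid, and no constant will depend on its mesh. Let $K$ be a power of $2$, $h:=1/K$ and $t_k:=kh$. Put $h_k:=h$ for $k<K$ and $h_K:=1$. An \emph{environment} is a sequence $\mu=(\mu_0,\dots,\mu_K)$ in $\M$, identified with the flow $t\mapsto\mu_{\lfloor t/h\rfloor}$. Thus $\dd(\mu,\mu')^2=\sum_kh_k\|\mu_k-\mu'_k\|^2$. We also set
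\[
\dd_l(\mu,\mu')^2:=\sum_{k<l}h\|\mu_k-\mu'_k\|^2,\qquad 0\le l\le K.
\]
We use the discrete Gronwall lemma in the following form: if $\|\mu_l-\mu_l'\|\le C\dd_l(\mu,\mu')+y_l$ for all $l$, then
\begin{equation}\label{gron}
\dd_K(\mu,\mu')^2\le C\sum_{l<K}hy_l^2,\qquad \dd(\mu,\mu')^2\le C\sum_{l\le K}h_ly_l^2.
\end{equation}
For $z=(x,\iota)$ and $\pi\in\M$, define
\[
\zeta_k(z,\pi):=\int_{t_k}^{t_{k+1}}\Big(b(t,z,\pi)dt+\sigma(t,z,\pi)dB_t+\int_{\R^*}c(t,z,\pi,e)\tilde N(dt,de)\Big),
\]
and let $Q_k^\pi\phi(z):=\E\,\phi(x+\zeta_k(z,\pi),\iota)$ and $P^\mu_{k,l}:=Q_k^{\mu_k}\cdots Q_{l-1}^{\mu_{l-1}}$. By It\^o's isometry, for some $C_0=C_0(d,L)$,
\begin{equation}\label{one}
\E|x+\zeta_k(x,\iota,\pi)-x'-\zeta_k(x',\iota,\pi')|^2\le(1+C_0h)|x-x'|^2+C_0h\|\pi-\pi'\|^2 .
\end{equation}
Iterating, we get for all environments
\begin{equation}\label{P1}
\sup_{\bS}|P^\mu_{k,l}\phi-P^{\mu'}_{k,l}\phi|\le C|\phi|_{\Lip}\,\dd_l(\mu,\mu').
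\end{equation}
If $\max_k\|\mu_k\|\le\Lambda$, we also have
\begin{equation}\label{P2}
Q_k^{\mu_k}w\le(1+Ch)w,\qquad |P^\mu_{k,l}\phi|_w\le C|\phi|_w,\qquad |P^\mu_{k,l}\phi|_{\Lip}\le C|\phi|_{\Lip}.
\end{equation}

Given a rule $\tau$ and an environment $\mu$, set $\bar\tau:=\lceil\tau/h\rceil$ and consider the Euler scheme
\[
\bar X_0=X_0,\qquad \bar Z_k=(\bar X_k,I_{t_k}),\qquad \bar X_{k+1}=\bar X_k+\zeta_k(\bar Z_k,\mu_k).
\]
Let $(\Gamma^\tau\mu)_l$ be the law of $\bar Z_l$. The random variable $\tau$ is kept fixed when $\mu$ varies, so \eqref{one} gives
\begin{equation}\label{Gam}
\|(\Gamma^\tau\mu)_l-(\Gamma^\tau\mu')_l\|\le C\dd_l(\mu,\mu').
\end{equation}
By induction on $l$, the map $\Gamma^\tau$ has a unique fixed point $\bar m^\tau$. Lemma \ref{euler} shows that $\dd(m^\tau,\bar m^\tau)\le C\sqrt h$.

An \emph{exit law} is a sequence $\rho=(\rho_0,\dots,\rho_K)$ of nonnegative measures on $\R^d$ with total mass at most one and finite \emph{weight} $\sum_k\la w,\rho_k\ra$. Define the environment $\Phi(\rho,\mu)$ by
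\begin{equation}\label{Phi}
\la\phi,\Phi(\rho,\mu)_l\ra:=\la P^\mu_{0,l}\phi,m\ra+\sum_{k\le l}\la\partial P^\mu_{k,l}\phi,\rho_k\ra .
\end{equation}
The exit law of $\tau$ in the environment $\mu$ is $\rho_k=\P(\bar\tau=k,\bar X_k\in\cdot)$. For this $\rho$ we have $\Gamma^\tau\mu=\Phi(\rho,\mu)$, because $P^\mu_{k,l}\phi(\bar Z_k)$ is a martingale in $k$ apart from the change of $\iota$ at $\bar\tau$.

For an arbitrary exit law $\rho$, induction on $l$ gives a unique solution $\mu^\rho$ of $\mu=\Phi(\rho,\mu)$. It may be a flow of signed measures, which is why we extended the coefficients. With the constant $\Lambda_0=\Lambda_0(d,L)$ of Lemma \ref{euler}, let
\[
\Mc:=\{\mu^\rho:\ \rho\text{ has weight at most }\Lambda_0\}.
\]
For $\mu=\mu^\rho\in\Mc$, the bounds \eqref{P1} and \eqref{P2} give $\|\mu_l\|\le\|\Phi(\rho,0)_l\|+C\dd_l(\mu,0)\le C+C\dd_l(\mu,0)$. Hence $\max_l\|\mu_l\|\le C$ by \eqref{gron}, and \eqref{P2} holds uniformly on $\Mc$.

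\subsection{Nonlinear Snell envelopes}

A \emph{payoff} with horizon $l\le K$ is a list $\theta=(\psi_0,\dots,\psi_l;g)$ of Lipschitz functions $\psi_k$ on $\R^d$ and $g$ on $\bS$. We write $|\theta|_{\Lip}$ and $|\theta|_w$ for the largest of the norms of its entries. Put
\[
\mathsf S_kf(x,0):=f(x,0),\qquad \mathsf S_kf(x,1):=\max\{f(x,1),\,\psi_k(x)+f(x,0)\}.
\]
The Snell envelope $u=u^{\theta,\mu}$ is given by $u_l=\mathsf S_lg$ and $u_k=\mathsf S_kQ_k^{\mu_k}u_{k+1}$. By backward induction, for the scheme in the environment $\mu$,
\begin{equation}\label{snell}
\la u_0^{\theta,\mu},m\ra=\max_\tau\E\big[\psi_{\bar\tau}(\bar X_{\bar\tau})\ind_{\{\bar\tau\le l\}}+g(\bar Z_l)\big].
\end{equation}
The maximum is over all rules and is attained by a simple one.

The particles do not move in a deterministic environment, so $u$ is not a supermartingale along their paths. We therefore introduce, for $\eps>0$, the nonlinear expectation
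\[
\mathcal E_kf(z):=\sup_{\pi\in\M}\Big\{Q_k^\pi f(z)-\frac h\eps\|\pi-\mu_k\|^2\Big\}.
\]
By \eqref{one}, it maps Lipschitz functions to Lipschitz functions. The \emph{nonlinear Snell envelope} $v=v^{\theta,\mu,\eps}$ is given by $v_l=\mathsf S_lg$ and $v_k=\mathsf S_k\mathcal E_kv_{k+1}$. We set $v^{\theta,\mu,0}:=u^{\theta,\mu}$.

\begin{Lemma}[Stability of the envelopes]\label{stab}
Let $|\theta|_{\Lip}\le\Lambda$. For all environments $\mu,\mu'$ and all $\eps>0$,
\[
u^{\theta,\mu}\le v^{\theta,\mu,\eps}\le u^{\theta,\mu}+C\eps,\qquad |u^{\theta,\mu}-u^{\theta,\mu'}|\le C\dd_l(\mu,\mu').
\]
If $\max_k\|\mu_k\|\le\Lambda$, then also $|u_k^{\theta,\mu}-u_k^{\theta',\mu}|_w\le C|\theta-\theta'|_w$ for every $\theta'$ with horizon $l$, and $|u_k^{\theta,\mu}|_{\Lip}\le C$.
\end{Lemma}

\begin{proof}
The choice $\pi=\mu_k$ gives $u\le v$. For the converse we double the variables. Let
\[
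\alpha_k:=(2C_0)^{-1}(1+C_0h)^{-k},\qquad q_k(r):=\alpha_kr^2/\eps+C_1\eps .
\]
Since $\alpha_k\ge e^{-C_0}/(2C_0)$, we can choose $C_1=C_1(C_0,\Lambda)$ so that $\Lambda r\le q_k(r)$ for all $r$ and $k$. Say that a pair $(f,f')$ has property $(k)$ if
\[
f(x,\iota)\le f'(x',\iota)+(1+\iota)\,q_k(|x-x'|)\quad\text{for all }x,x',\iota .
\]
The pair $(g,g)$ has property $(l)$. Property $(k)$ is preserved by $\mathsf S_k$, as $\psi_k(x)\le\psi_k(x')+q_k(|x-x'|)$. If $(f,f')$ has property $(k+1)$, then $(\mathcal E_kf,Q_k^{\mu_k}f')$ has property $(k)$, by \eqref{one} and $2\alpha_{k+1}C_0\le1$. Hence $(v_k,u_k)$ has property $(k)$ for every $k$. Taking $x=x'$ gives $v\le u+C\eps$. Taking $\eps=|x-x'|$ shows that $u_k(\cdot,\iota)$ is $C$-Lipschitz.

The choice $\pi=\mu_k'$ gives $u^{\theta,\mu'}\le v^{\theta,\mu,\eps}+\dd_l(\mu,\mu')^2/\eps$. Optimizing in $\eps$ yields the second estimate. Finally, \eqref{P2} and backward induction give
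\[
|u_k^{\theta,\mu}-u_k^{\theta',\mu}|(z)\le(1+\iota)(1+Ch)^{l-k}|\theta-\theta'|_w\,w(z).
\]
With $\theta'=0$, this also bounds $|u_k(0,\iota)|$.
\end{proof}

\subsection{A criterion for a flow to be nearly attainable}

We need two kinds of payoffs. For $l\le K$, let
\[
\Theta_l:=\big\{(-\partial P^\mu_{0,l}\phi,\dots,-\partial P^\mu_{l,l}\phi;\,\phi):\ |\phi|_{\Lip}\le1,\ \mu\in\Mc\big\}.
\]
Let $\mathcal B$ be the set of lists $\phi=(\phi_0,\dots,\phi_K)$ with $\sum_lh_l|\phi_l|_{\Lip}^2\le1$, and let
\[
U_k^{\phi,\mu}:=\sum_{l\ge k}h_lP^\mu_{k,l}\phi_l,\qquad
\Theta_*:=\big\{(\partial U_0^{\phi,\mu},\dots,\partial U_K^{\phi,\mu};\,0):\ \phi\in\mathcal B,\ \mu\in\Mc\big\}.
\]
By \eqref{P2}, all these payoffs satisfy $|\theta|_{\Lip}\le C$. The next result says that a flow which does not beat their Snell envelopes by much is nearly attainable.

\begin{Proposition}\label{dual}
Let $\bar m$ be an environment, let $\rho$ be an exit law of weight at most $\Lambda_0$, and put $\mu:=\mu^\rho$. Suppose that
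\begin{equation}\label{star}
\sum_{k\le l}\la\psi_k,\rho_k\ra+\la g,\bar m_l\ra\le\la u_0^{\theta,\mu},m\ra+\Lambda\,\dd_l(\bar m,\mu)+R
\end{equation}
holds with $R=R_l\ge0$ for all $l\le K$ and $\theta\in\Theta_l$, and with $l=K$ and $R=R_*\ge0$ for all $\theta\in\Theta_*$. Then
\[
\dd(\bar m,\Ac^\circ(m))\le C\Big(R_*+\Big(\sum_{l\le K}h_lR_l^2\Big)^{1/2}+\sqrt h\Big).
\]
\end{Proposition}

\begin{proof}
We pass from $\bar m$ to $\mu$, then to a stopped process in the environment $\mu$, and then to a solution of \eqref{MKV}.

\step1 Let $\theta\in\Theta_l$ be built from $(\phi,\mu)$. For $f=P^\mu_{k,l}\phi$, the two terms in the maximum defining $\mathsf S_kf$ coincide. Hence $u_k^{\theta,\mu}=P^\mu_{k,l}\phi$. Since $\mu=\Phi(\rho,\mu)$, inequality \eqref{star} becomes $\la\phi,\bar m_l-\mu_l\ra\le\Lambda\dd_l(\bar m,\mu)+R_l$. Taking the supremum over $\phi$ and using \eqref{gron}, we obtain
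\[
\dd(\bar m,\mu)^2\le C\sum_lh_lR_l^2 .
\]

\step2 Let $\mathcal R$ be the set of exit laws of simple rules in the environment $\mu$. It is convex, thanks to the lottery. For $\phi\in\mathcal B$ and $\rho'\in\mathcal R$, formula \eqref{Phi} gives
\[
\sum_lh_l\la\phi_l,\mu_l-\Phi(\rho',\mu)_l\ra=\sum_k\la\partial U^{\phi,\mu}_k,\rho_k-\rho'_k\ra .
\]
The supremum of the left side over $\phi$ is $\dd(\mu,\Phi(\rho',\mu))$. By \eqref{snell} and \eqref{star}, the infimum of the right side over $\rho'$ is at most $\Lambda\dd_K(\bar m,\mu)+R_*$.

By Sion's theorem \cite{s58}, infimum and supremum commute for a separately continuous and separately affine function on a product of two convex sets, one of which is compact. Here $\mathcal B$ is compact for $|\cdot|_w$ by the Arzel\`a--Ascoli theorem, and we give $\mathcal R$ the norm $\sum_k\la w,|\rho_k'|\ra$. Therefore
\[
\inf_{\tau\ \mathrm{simple}}\dd(\mu,\Gamma^\tau\mu)\le\Lambda\dd_K(\bar m,\mu)+R_* .
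\]

\step3 By \eqref{Gam}, we have $\|\mu_l-\bar m^\tau_l\|\le\|\mu_l-(\Gamma^\tau\mu)_l\|+C\dd_l(\mu,\bar m^\tau)$. So \eqref{gron} gives $\dd(\mu,\bar m^\tau)\le C\dd(\mu,\Gamma^\tau\mu)$. As $\dd(\bar m^\tau,m^\tau)\le C\sqrt h$, the result follows from the triangle inequality.
\end{proof}

A first application is the dependence on the initial law.

\begin{Proposition}\label{initial}
For $m,m'\in\Pc_L$ and $\mu'\in\Ac(m')$, we have $\dd(\mu',\Ac(m))\le C\|m-m'\|$. In particular, $|V(m)-V(m')|\le C\|m-m'\|$.
\end{Proposition}

\begin{proof}
Let $\mu'=m^{\tau}$ for a rule $\tau$ with initial law $m'$. Let $\bar m:=\bar m^\tau$, and let $\rho$ be the exit law of $\tau$ in the environment $\bar m$. Its weight is at most $\Lambda_0$ by Lemma \ref{euler}. By \eqref{snell}, the left side of \eqref{star} is at most $\la u_0^{\theta,\bar m},m'\ra$. By Lemma \ref{stab}, inequality \eqref{star} therefore holds with $R=C\|m-m'\|$. Apply Proposition \ref{dual} and let $h\to0$.
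\end{proof}

\section{Weakly interacting stopped particles}

Fix $\bz=(z^1,\dots,z^n)$, with $z^i=(x^i,\iota^i)$, such that $m:=L_n[\bz]\in\Pc_L$.

\begin{Definition}
A \emph{strategy} consists of a filtered space with $n$ independent noises $(B^i,N^i)$, whose increments after $t$ are jointly independent of $\mathcal F_t$, and of stopping times $\tau_1,\dots,\tau_n$ with values in $[0,1]\cup\{\infty\}$, where $\tau_i=\infty$ if $\iota^i=0$. The particles $Z^i=(X^i,I^i)$ and their flow $m^n_t:=L_n[Z^1_t,\dots,Z^n_t]$ are given by $X^i_0=x^i$, $I^i_t=\iota^i\ind_{\{t<\tau_i\}}$ and
\[
dX^i_t=b(t,Z^i_t,m^n_t)dt+\sigma(t,Z^i_t,m^n_t)dB^i_t+\int_{\R^*}c(t,Z^i_{t-},m^n_{t-},e)\tilde N^i(dt,de).
\]
The value $V^n(\bz)$ is the supremum of $\E\,\Jc(m^n)$ over all strategies.
\end{Definition}

Fix a strategy and a mesh $h\le1/n$. Put $\Gc_k:=\mathcal F_{t_k}$, $\bar\tau_i:=\lceil\tau_i/h\rceil$, $\bar I^i_k:=I^i_{t_k}$ and $\bar I^i_{-1}:=\iota^i$. With $\zeta^i_k$ built from the $i$th noise, define
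\[
\bar X^i_0=x^i,\qquad\bar Z^i_k=(\bar X^i_k,\bar I^i_k),\qquad \bar m^n_k=L_n[\bar Z^1_k,\dots,\bar Z^n_k],\qquad\bar X^i_{k+1}=\bar X^i_k+\zeta^i_k(\bar Z^i_k,\bar m^n_k).
\]
Given $\Gc_k$, the variables $\bar X^1_{k+1},\dots,\bar X^n_{k+1}$ are independent. The empirical exit law and the running weights are
\[
\rho^n_k:=\frac1n\sum_i\ind_{\{\bar\tau_i=k\}}\delta_{\bar X^i_k},\qquad W^i_k:=\max_{k'\le k}w(\bar Z^i_{k'}).
\]
With the constant $\kappa$ of Lemma \ref{tail}, call a step \emph{large} if $|\bar X^i_{k+1}-\bar X^i_k|>\kappa(1+|\bar X^i_k|+\|\bar m^n_k\|)$. By Lemma \ref{euler}, the event
\begin{equation}\label{good}
\Omega_0:=\Big\{\frac1n\sum_i(W^i_K)^3\le\Lambda_0\text{ and no step is large}\Big\}\quad\text{satisfies}\quad\P(\Omega_0^c)\le\frac Cn .
\end{equation}
On $\Omega_0$, the weight of $\rho^n$ is at most $\Lambda_0$, and $\|\bar m^n_k\|\le2\Lambda_0$ for all $k$.

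\begin{Definition}
A family $Y=(Y^i_k)_{i\le n,\,0\le k\le l}$ of integrable random variables is \emph{local} if each $Y^i_0$ is $\Gc_0$-measurable and each $Y^i_{k+1}$ is $\Gc_k\vee\sigma(\bar X^i_{k+1})$-measurable. Its drift is $a^i_k(Y):=\E[Y^i_{k+1}|\Gc_k]-Y^i_k$. We set
\[
\Delta(Y):=\sum_i(Y^i_l-Y^i_0),\qquad M(Y):=\Delta(Y)-\sum_{i,\,k<l}a^i_k(Y),
\]
\[
A(Y):=\sum_{i,\,k<l}|a^i_k(Y)|,\qquad A^+(Y):=\sum_{i,\,k<l}a^i_k(Y)^+ .
\]
\end{Definition}

For a deterministic payoff $\theta$ with horizon $l$, a deterministic environment $\mu$ and $\eps\ge0$, we define the local family $Y=Y[\theta,\mu,\eps]$ by
\[
Y^i_k:=v_k^{\theta,\mu,\eps}(\bar X^i_k,\bar I^i_{k-1})+\psi_{\bar\tau_i}(\bar X^i_{\bar\tau_i})\ind_{\{\bar\tau_i<k\}} .
\]
Up to an explicit penalty, each $Y^i$ is a supermartingale in the filtration of the whole system, whatever the strategy.

\begin{Lemma}\label{super}
For $\eps>0$, we have $a^i_k(Y)\le\frac h\eps\|\bar m^n_k-\mu_k\|^2$. For $\eps=0$,
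\[
\sum_{k\le l}\la\psi_k,\rho^n_k\ra+\la g,\bar m^n_l\ra-\la u^{\theta,\mu}_0,m\ra\le\frac1n\Delta(Y).
\]
\end{Lemma}

\begin{proof}
By definition of $\mathsf S_k$, for any $f$,
\[
\mathsf S_kf(\bar X^i_k,\bar I^i_{k-1})\ge f(\bar Z^i_k)+\psi_k(\bar X^i_k)\ind_{\{\bar\tau_i=k\}}.
\]
For the first claim take $f=\mathcal E_kv_{k+1}$, and choose $\pi=\bar m^n_k$ in the supremum. For the second take $k=l$ and $f=g$, and note that $Y^i_0=u_0(z^i)$.
\end{proof}

\section{Rate of convergence and propagation of chaos}

Our aim is to check \eqref{star} for $(\bar m^n,\rho^n)$. The environment $\mu^{\rho^n}$ is random, and its Snell envelopes anticipate the future of the system. We thus need a bound that holds simultaneously for all payoffs and all $\mu\in\Mc$.

\subsection{Preliminaries}

\noindent\textbf{Covering numbers}
\smallskip

\noindent A pseudometric space is \emph{$\Lambda$-small} if, for each $\eps\in(0,1]$, it has an $\eps$-net with at most $\exp(\Lambda\eps^{-D})$ points. It is \emph{small} if $\Lambda$ depends only on $d$ and $L$. Smallness passes to products of two spaces and to $C$-Lipschitz images. To prove it, it suffices to assign a code to each point so that points with the same code are $C\eps$-close and the \emph{cost}, meaning the logarithm of the number of codes, is at most $C\eps^{-D}$.

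By Lemma \ref{static}, the set $\{|\phi|_{\Lip}\le1\}$ is small for $|\cdot|_w$, and the set $\{\pi\ge0:\la w,\pi\ra\le1\}$ is small for $\|\cdot\|$. The next lemma shows that the time variable does not increase the exponent. Here we use that each particle is stopped at most once.

\begin{Lemma}\label{entropy}
The set $\Mc$ is small for $\dd_K$. The sets $\Theta_l$ and $\Theta_*$ are small for $|\cdot|_w$.
\end{Lemma}

\begin{proof}
We may assume that $\eps=2^{-p_0}$ with $p_0$ an integer.

\step1 \emph{A code for $\mu=\mu^\rho\in\Mc$.} Place consecutive intervals of lengths $\la w,\rho_k\ra/\Lambda_0$, $k=0,\dots,K$, in $(0,1]$, starting from $0$. Put $k(y):=k$ for $y$ in the $k$th interval, and $k(y):=\infty$ on the rest. For $k=k(y)\le l$ and $\iota\in\{0,1\}$, let
\[
\pi^\iota_{y,l}:=\frac{\Lambda_0}{\la w,\rho_k\ra}\,(\rho_k\otimes\delta_\iota)P^\mu_{k,l}.
\]
These measures are nonnegative, they satisfy $\la w,\pi^\iota_{y,l}\ra\le C$ by \eqref{P2}, and
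\[
\mu_l=mP^\mu_{0,l}+\int_{\{k(y)\le l\}}(\pi^0_{y,l}-\pi^1_{y,l})\,dy .
\]
Call the multiples of $\max(1,\eps^2K)$ in $\{0,\dots,K\}$ \emph{coarse dates}. Let $H\subset(0,1]$ be a dyadic interval of length $2^{-p}$, with $p\le p_0$. Let $k_H$ be the first coarse date not smaller than $\sup_Hk(\cdot)$, or $\infty$ if there is none. If $k_H<\infty$, put $\pi^\iota_H:=\int_H\pi^\iota_{y,k_H}dy$, so that $\la w,\pi^\iota_H\ra\le C2^{-p}$.

The code consists of all the $k_H$ and of an approximation of each $\pi^\iota_H$ within $C\eps2^{-p/6}$. The $k_H$ are determined by those of the $1/\eps$ shortest intervals, so they cost at most $\eps^{-1}\log(\eps^{-2}+2)$. By Lemma \ref{static} and $D\ge3/2$, the approximations cost at most
\[
C\sum_{p\le p_0}2^p\big(\eps2^{5p/6}\big)^{-D}\le C\eps^{-D}\sum_p2^{-p/4}.
\]
The total cost is at most $C\eps^{-D}$.

\step2 \emph{Flows with the same code are close.} Fix $l$. The shortest intervals with $k_H\le l$ form a segment $(0,y_l]$. This segment is the disjoint union of a family $\mathcal H_l$ of dyadic intervals of distinct lengths, each with $k_H\le l$. Hence
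\[
\Big\|\mu_l-mP^\mu_{0,l}-\sum_{H\in\mathcal H_l}(\pi^0_H-\pi^1_H)P^\mu_{k_H,l}\Big\|\le Ce_l,\qquad e_l:=|\{y>y_l:k(y)\le l\}| .
\]
If $l^-$ is the last coarse date not exceeding $l$, then $e_l\le\eps+|\{y:l^-<k(y)\le l\}|$. A given $y$ belongs to the last set for at most $\eps^2K$ values of $l$. Therefore $\sum_{l<K}he_l^2\le4\eps^2$.

If $\mu'$ has the same code, then it has the same families $\mathcal H_l$. Writing $e_l'$ for its remainders, we get from \eqref{P1} and \eqref{P2}
\[
\|\mu_l-\mu'_l\|\le C\dd_l(\mu,\mu')+C\sum_p\big(\eps2^{-p/6}+2^{-p}\dd_l(\mu,\mu')\big)+C(e_l+e_l').
\]
By \eqref{gron}, $\dd_K(\mu,\mu')\le C\eps$. So $\Mc$ is small. By \eqref{P1} and \eqref{P2}, $\Theta_l$ is a Lipschitz image of $\{|\phi|_{\Lip}\le1\}\times\Mc$, and is small too.

\step3 \emph{The set $\Theta_*$.} By \eqref{P1}, $U^{\phi,\mu}$ is Lipschitz in $\mu$. So it suffices to code $U^{\phi,\mu}$ for a fixed $\mu\in\Mc$. For $2^p\le K$, split $\{0,\dots,K-1\}$ into $2^p$ equal blocks of consecutive integers, the blocks of generation $p$. For such a block $H$, put
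\[
U_H:=\sum_{l\in H}hP^\mu_{\min H,l}\phi_l,\qquad\alpha_H:=\sum_{l\in H}h|\phi_l|_{\Lip}.
\]
Then $|U_H|_{\Lip}\le C\alpha_H$. By the Cauchy--Schwarz inequality, $\alpha_H\le2^{-p/2}$, and the $\alpha_H$ of one generation sum to at most $1$. The set $\{k,\dots,K-1\}$ is a disjoint union of blocks of distinct generations. Summing over these blocks,
\[
U_k^{\phi,\mu}=P^\mu_{k,K}\phi_K+\sum_HP^\mu_{k,\min H}U_H .
\]
It is therefore enough to specify, in the norm $|\cdot|_w$, the function $\phi_K$ within $\eps$ and each $U_H$ within $C\eps_p$, where $\eps_p:=\eps2^{-p/12}$. The function $\phi_K$ costs $C\eps^{-D}$.

We first record the integers $j_H:=\lfloor\alpha_H/\eps_p\rfloor$. They vanish unless $2^{5p/12}\le1/\eps$. For each such $p$ there are at most $(2^p+1)^{1/\eps_p}$ possibilities, and $1/\eps_p\le\eps^{-6/5}$. The cost is thus at most $C\eps^{-6/5}\log^2(2/\eps)\le C\eps^{-D}$. Given $j_H$, Lemma \ref{static} specifies $U_H$ within $C\eps_p$ at cost $Cj_H^D$, where we use the zero function if $j_H=0$. Over generation $p$,
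\[
\sum_Hj_H^D\le\eps_p^{-D}2^{-p(D-1)/2}\le\eps^{-D}2^{-p/8},
\]
and this is summable in $p$.
\end{proof}

\noindent\textbf{A uniform law of large numbers for supermartingales}
\smallskip

\noindent We start with an exponential inequality in which the variation of the drift takes the place of the quadratic variation.

\begin{Lemma}\label{expo}
Let $Y$ be local with $|Y^i_k|\le\eps$ for all $i,k$, and let $\eta\in(0,1]$. There is a random variable $\Xi$ with $\E e^{\Xi}\le1$ such that
\[
M(Y)\le\frac{4\eps}\eta\,\Xi+\frac\eta{2\eps}\sum_i(Y^i_l)^2+\eta A(Y).
\]
\end{Lemma}

\begin{proof}
Let $\chi(y):=y-\eta y^2/(2\eps)$ and $\lambda:=\eta/(4\eps)$. On $[-\eps,\eps]$ we have $\lambda(\chi')^2+\chi''\le4\lambda-\eta/\eps=0$, so $e^{\lambda\chi}$ is concave there. Put $\hat Y^i_k:=\E[Y^i_{k+1}|\Gc_k]$ and
\[
\Xi:=\lambda\sum_{i,\,k<l}\big(\chi(Y^i_{k+1})-\chi(\hat Y^i_k)\big).
\]
By Jensen's inequality, $\E[\exp\{\lambda\chi(Y^i_{k+1})-\lambda\chi(\hat Y^i_k)\}|\Gc_k]\le1$. Conditional independence in $i$ and iteration in $k$ give $\E e^\Xi\le1$. Moreover,
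\[
M(Y)=\frac\Xi\lambda+\frac\eta{2\eps}\sum_{i,\,k<l}\big((Y^i_{k+1})^2-(\hat Y^i_k)^2\big).
\]
Since $(\hat Y^i_k)^2\ge(Y^i_k)^2-2\eps|a^i_k(Y)|$, the last sum is at most $\sum_i(Y^i_l)^2+2\eps A(Y)$.
\end{proof}

Let $\bar n\ge1$ be a real number, and let $J$ be the largest integer with $2^{JD}\le\bar n$. For $0\le j\le J$, let $\mathcal Y_j$ be a set of at most $\exp(\Lambda2^{jD})$ local families with horizon $l$. A \emph{chain} of length $q\le J$ is a sequence $Y^{(j)}\in\mathcal Y_j$, $0\le j\le q$, such that $|Y^{(j)}-Y^{(j-1)}|\le\Lambda2^{-j}$ identically, where $Y^{(-1)}:=0$. The chain is \emph{admissible at $\omega$} if, at $\omega$:
\begin{itemize}
\item[(a)] outside a set of at most $\bar n$ indices $i$, all the $Y^{(j),i}_k$ vanish;
\item[(b)] $A^+(Y^{(j)})\le\Lambda\bar n2^{-j}$ for all $j\le q$.
\end{itemize}

\begin{Theorem}[Law of large numbers]\label{LLN}
There is a random variable $R\ge0$ with $\|R\|_{L^2}\le C\bar nr_{\bar n}$ such that, for almost every $\omega$, every chain that is admissible at $\omega$ satisfies
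\[
\Delta(Y^{(q)})\le\Lambda\bar n2^{-q}+R\quad\text{at }\omega .
\]
\end{Theorem}

\begin{proof}
Put $\eps_j:=\Lambda2^{-j}$ and $\eta_j:=2^{jD/2}/(12\sqrt{\bar n})$. Then $\sum_{j\le J}\eta_j\le1/4$. Apply Lemma \ref{expo} with $(\eps_j,\eta_j)$ to each difference $Y^{(j)}-Y^{(j-1)}$ that occurs in a chain. Let $\Xi_j$ be the maximum of $0$ and of the resulting variables. There are at most $\exp(2\Lambda2^{jD})$ of them, so $\P(\Xi_j>2\Lambda2^{jD}+y)\le e^{-y}$ for $y\ge0$, and $\|\Xi_j\|_{L^2}\le C2^{jD}$. Define
\[
R:=2\sum_{j\le J}\Big(\frac{4\eps_j}{\eta_j}\Xi_j+13\eta_j\bar n\eps_j\Big),\qquad\text{so that}\qquad\|R\|_{L^2}\le C\sqrt{\bar n}\sum_{j\le J}2^{j(D/2-1)}\le C\bar nr_{\bar n}.
\]
Fix $\omega$ and a chain admissible at $\omega$. Write $\Delta_j,M_j,A_j,A_j^+$ for the quantities attached to $Y^{(j)}$, and let $M^*:=\max_{-1\le j\le q}M_j\ge0$. We may assume that $\Delta_q\ge0$. By (a), we then have $\Delta_j\ge-2\bar n\sum_{j'>j}\eps_{j'}\ge-2\bar n\eps_j$. With (b), this bounds the variation of the drifts by the martingale parts:
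\[
A_j=M_j-\Delta_j+2A_j^+\le M^*+4\bar n\eps_j,\qquad-1\le j\le q .
\]
Since $A(Y^{(j)}-Y^{(j-1)})\le A_j+A_{j-1}$, Lemma \ref{expo} and (a) yield
\[
M_j-M_{j-1}\le\frac{4\eps_j}{\eta_j}\Xi_j+\frac12\eta_j\bar n\eps_j+\eta_j(2M^*+12\bar n\eps_j).
\]
Summing up to the index at which $M^*$ is attained gives $M^*\le R/2+M^*/2$. Hence $\Delta_q\le M_q+A_q^+\le R+\bar n\eps_q$.
\end{proof}

\subsection{Convergence of the flows and of the values}

We now apply Theorem \ref{LLN} to the nonlinear Snell envelopes.

\begin{Proposition}[Uniform comparison with the frozen envelopes]\label{uniform}
Let $\Theta$ be a set of payoffs with horizon $l$ that is $\Lambda$-small for $|\cdot|_w$ and on which $|\theta|_{\Lip}\le\Lambda$. There is a random variable $R\ge0$ with $\|R\|_{L^2}\le Cr_n$ such that, almost surely on $\Omega_0$, for all $\theta\in\Theta$ and all $\mu\in\Mc$,
\[
\sum_{k\le l}\la\psi_k,\rho^n_k\ra+\la g,\bar m^n_l\ra\le\la u^{\theta,\mu}_0,m\ra+C\dd_l(\bar m^n,\mu)+R .
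\]
\end{Proposition}

\begin{proof}
The envelopes are unbounded, so we first cut each trajectory according to its weight.

\step1 Choose $\kappa'=\kappa'(d,L)\ge2$ with the following property, for all integers $s\ge0$: if $W^i_k<2^{s+1}$, if $\|\bar m^n_k\|\le2\Lambda_0$ and if the next step of particle $i$ is not large, then $W^i_{k+1}\le\kappa'2^s$. For a local family $Y$, define the local family $T_sY$ by
\[
(T_sY)^i_k:=\sum_{k'<k}\ind_{\{2^s\le W^i_{k'}<2^{s+1}\}}\ind_{\{W^i_{k'+1}\le\kappa'2^s\}}(Y^i_{k'+1}-Y^i_{k'}).
\]
As $W^i$ is nondecreasing, the retained indices form an interval and the sum telescopes. Hence, for any constant $\vartheta$,
\begin{equation}\label{T1}
|Y|\le\vartheta W\quad\Longrightarrow\quad|T_sY|\le2\kappa'\vartheta2^s .
\end{equation}
On $\Omega_0$ we have $\Delta(Y)=\sum_s\Delta(T_sY)$. The process $(T_sY)^i$ and its drift vanish unless $W^i_K\ge2^s$. On $\Omega_0$, this inequality holds for at most $n_s:=\Lambda_0n2^{-3s}$ indices. So only those $s$ with $n_s\ge1$ matter.

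Suppose that $|Y|\le CW$. On the $\Gc_k$-measurable event $\{\|\bar m^n_k\|\le2\Lambda_0\}$, which contains $\Omega_0$, the second indicator removes only large steps. By \eqref{big}, on this event,
\begin{equation}\label{T2}
a^i_k(T_sY)\le a^i_k(Y)^++C2^sh^2 .
\end{equation}

\step2 Let $\Theta^j\subset\Theta$ and $\Mc^j\subset\Mc$ be $2^{-j}$-nets with at most $\exp(C2^{jD})$ points; for $\Mc$ we use Lemma \ref{entropy}. For each $s$, we apply Theorem \ref{LLN}, with a sufficiently large constant in place of $\Lambda$, to $\bar n=n_s$ and
\[
\mathcal Y_j:=\big\{2^{-s}T_sY[\theta',\mu',2^{-j}]:\ \theta'\in\Theta^j,\ \mu'\in\Mc^j\big\}.
\]
Let $J_s$ and $R^{s}$ be the corresponding integer and random variable.

Fix $\omega\in\Omega_0$, $\theta\in\Theta$ and $\mu\in\Mc$. Let $\theta^j,\mu^j$ be net points within $2^{-j}$ of $\theta,\mu$. Put $Y^{(j)}:=Y[\theta^j,\mu^j,2^{-j}]$ and $Y:=Y[\theta,\mu,0]$. By Lemma \ref{stab}, we have identically
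\begin{equation}\label{T3}
|Y|\le CW,\qquad|Y^{(j)}-Y|\le C2^{-j}W .
\end{equation}
Let $\delta:=\dd_l(\bar m^n(\omega),\mu)+1/n$, which is at most $C$. Let $j^*$ be the least $j\ge0$ with $2^{-j}\le\delta$. For $j\le j^*$ we have $\dd_l(\bar m^n(\omega),\mu^j)\le C2^{-j}$. Put $q_s:=\min(j^*,J_s)$. For $j\le q_s$, Lemma \ref{super} and \eqref{T2} give, at $\omega$,
\[
A^+(2^{-s}T_sY^{(j)})\le n_s\big(2^j\dd_l(\bar m^n,\mu^j)^2+Ch\big)\le Cn_s2^{-j},
\]
where we used $h\le1/n$ and $2^j\le\Lambda_0n$. By \eqref{T1} and \eqref{T3}, the sequence $(2^{-s}T_sY^{(j)})_{j\le q_s}$ is therefore a chain admissible at $\omega$.

\step3 By \eqref{T1} and \eqref{T3}, $|\Delta(T_sY)-\Delta(T_sY^{(q_s)})|\le Cn_s2^{s-q_s}$ at $\omega$. Also, $2^{-q_s}\le\delta+Cr_{n_s}$. Theorem \ref{LLN} thus gives
\[
\frac1n\Delta(Y)\le\frac1n\sum_s2^s\big(Cn_s\delta+Cn_sr_{n_s}+R^s\big)\le C\dd_l(\bar m^n,\mu)+R,
\]
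where $R:=\frac Cn+\frac1n\sum_s2^s(Cn_sr_{n_s}+R^s)$ depends neither on $\theta$ nor on $\mu$. The function $t\mapsto\sqrt t\,r_t$ is nondecreasing and $n_s\le\Lambda_0n$, so $n_sr_{n_s}\le C2^{-3s/2}nr_n$. Hence $\|R\|_{L^2}\le Cr_n$. The second part of Lemma \ref{super} completes the proof.
\end{proof}

\begin{Theorem}[Convergence of the attainable flows]\label{flows}
Let Assumption \ref{A} hold, and let $m=L_n[\bz]\in\Pc_L$.
\begin{itemize}
\item[(i)] For every strategy, $\E\,\dd(m^n,\Ac(m))\le\E\,\dd(m^n,\Ac^\circ(m))\le Cr_n$.
\item[(ii)] For every rule $\tau$ with initial law $m$, there is a strategy with independent $\tau_1,\dots,\tau_n$ such that $\E\,\dd(m^n,m^\tau)\le Cr_n$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) By Lemma \ref{entropy}, Proposition \ref{uniform} applies to each $\Theta_l$ and to $\Theta_*$. It provides random variables $R_l$ and $R_*$ with $L^2$ norms at most $Cr_n$. For almost every $\omega\in\Omega_0$, the environment $\mu^{\rho^n(\omega)}$ belongs to $\Mc$, so the pair $(\bar m^n(\omega),\rho^n(\omega))$ satisfies the hypotheses of Proposition \ref{dual}. Therefore
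\[
\E\big[\dd(\bar m^n,\Ac^\circ(m))\ind_{\Omega_0}\big]\le C\Big(\E R_*+\Big(\sum_lh_l\E R_l^2\Big)^{1/2}+\sqrt h\Big)\le Cr_n .
\]
By \eqref{mom}, $\dd(\bar m^n,\Ac^\circ(m))$ has $L^2$ norm at most $C$. By \eqref{good}, the event $\Omega_0^c$ thus contributes at most $Cn^{-1/2}$. Finally, $\E\,\dd(m^n,\bar m^n)\le Cn^{-1/2}$ by Lemma \ref{euler}.

(ii) We use the classical coupling of \cite{s91}. Take the product of $n$ copies of the space of the rule, and give the $i$th copy the probability $\P(\,\cdot\,|(X_0,I_{0-})=z^i)$. This conditioning does not affect the noise. Let $\tau_i$ and $\tilde Z^i=(\tilde X^i,I^i)$ be the copies of $\tau$ and $Z$. The $\tilde Z^i_t$ are independent and the average of their laws is $m^\tau_t$. By Lemma \ref{indep} and \eqref{mom}, their empirical measure $\tilde m_t$ satisfies $\E\|\tilde m_t-m^\tau_t\|^2\le Cr_n^2$.

Let $(X^i,I^i)$ be the particles of the strategy $(\tau_i)$, and let $y_t:=\frac1n\sum_i\E|X^i_t-\tilde X^i_t|^2$. Then $\E\|m^n_t-m^\tau_t\|^2\le2y_t+Cr_n^2$. It\^o's isometry gives $y_t\le C\int_0^t(y_s+r_n^2)ds$, and so $y_t\le Cr_n^2$.
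\end{proof}

We can now state the rate of convergence of the values, together with a propagation of chaos estimate for nearly optimal strategies.

\begin{Theorem}[Rate of convergence and propagation of chaos]\label{main}
Let Assumption \ref{A} hold. Let $L_n[\bz]$ and $m_0$ belong to $\Pc_L$, and put $\epsilon_n:=r_n+\|L_n[\bz]-m_0\|$. Then, with $C=C(d,L)$,
\begin{equation}\label{value}
|V^n(\bz)-V(m_0)|\le C\epsilon_n .
\end{equation}
Moreover, every strategy with $\E\,\Jc(m^n)\ge V^n(\bz)-\eps$ satisfies
\begin{equation}\label{chaos}
\E\inf_{\mu\in\Ac(m_0)}\big\{\dd(m^n,\mu)+V(m_0)-\Jc(\mu)\big\}\le\eps+C\epsilon_n .
\end{equation}
\end{Theorem}

\begin{proof}
Let $m=L_n[\bz]$. For every strategy, $\Jc(m^n)\le V(m)+2L\,\dd(m^n,\Ac(m))$. Theorem \ref{flows}(i) thus gives $V^n(\bz)\le V(m)+Cr_n$. Part (ii) gives $V(m)\le V^n(\bz)+Cr_n$. With Proposition \ref{initial}, we obtain \eqref{value}, and also $\E\,\dd(m^n,\Ac(m_0))\le C\epsilon_n$. The infimum in \eqref{chaos} is at most
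\[
(1+2L)\,\dd(m^n,\Ac(m_0))+V(m_0)-\Jc(m^n).
\]
Taking expectations proves \eqref{chaos}.
\end{proof}

\begin{Remark}\leavevmode
\begin{itemize}
\item[(1)] Suppose that $V(m_0)-\Jc(\mu)\ge\gamma\,\dd(\mu,\mu^*)^p$ on $\Ac(m_0)$, for an optimal flow $\mu^*$ and some $\gamma>0$, $p\ge1$. Then \eqref{chaos} and Jensen's inequality give $\E\,\dd(m^n,\mu^*)\le y+(y/\gamma)^{1/p}$, where $y=\eps+C\epsilon_n$.
\item[(2)] In \cite{ttz3} the planner uses only stopping times of the filtration generated by the noises. The corresponding value $V^n_\circ$ also satisfies \eqref{value}. Indeed, for a simple rule, the strategy of Theorem \ref{flows}(ii) uses only the noises and $n$ initial lotteries, whose best outcome can be fixed. Hence, by both parts of that theorem,
\[
V^n\ge V^n_\circ\ge\sup_{\Ac^\circ(m)}\Jc-Cr_n\ge V^n-Cr_n .
\]
\end{itemize}
\end{Remark}

\subsection{Optimality of the rate}

Let $\lambda$ be the uniform law on $[0,1]^d$, and let $\lambda_n$ be the empirical measure of $n$ independent samples from $\lambda$. It is classical that $\E\,\mathcal W_1(\lambda_n,\lambda)$ is at least a constant times $n^{-1/2}$ (test with a coordinate) and at least a constant times $n^{-1/d}$ (test with the distance to the sample). For $d=2$, it is of order $\sqrt{(\log n)/n}$, by the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{akt84}.

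\begin{Proposition}\label{sharp}
For each choice of sign, there are data that satisfy Assumption \ref{A} and do not depend on $n$ such that, for $z^1=\dots=z^n=(0,1)$,
\[
V^n(\bz)-V(L_n[\bz])=\pm\,\E\,\mathcal W_1(\lambda_n,\lambda).
\]
Thus both inequalities in \eqref{value} are of optimal order for $d\ne2$, and optimal up to a factor $\sqrt{\log n}$ for $d=2$.
\end{Proposition}

\begin{proof}
Take $b=c=0$, $\sigma=\iota\,\mathrm{Id}$ and $F=0$. Let $\mathsf T:\bS\to[0,1]^d$ apply the standard Gaussian distribution function to each coordinate of $x$. The rewards
\[
G_\pm(m):=\pm\mathcal W_1(\mathsf T_\#m,\lambda)-\sqrt d\;m(\R^d\times\{0\})
\]
are $(1+\sqrt d)$-Lipschitz. A particle that is never stopped ends at $B^i_1$. Realize $\lambda_n$ as the empirical measure of the $\mathsf T(B^i_1,1)$. For any strategy we then have $\mathcal W_1(\mathsf T_\#m^n_1,\lambda_n)\le\sqrt d\,m^n_1(\R^d\times\{0\})$. Hence $G_\pm(m^n_1)\le\pm\mathcal W_1(\lambda_n,\lambda)$, with equality if no particle is stopped. This gives $V^n(\bz)=\pm\E\,\mathcal W_1(\lambda_n,\lambda)$. The same argument with $\lambda$ in place of $\lambda_n$ gives $V(\delta_{(0,1)})=0$.
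\end{proof}

\begin{Remark}
The exponents remain optimal when $G$ depends only on the law of the position, as in \cite{ttz3}. Keep the same dynamics. The reward $G(m)=|\int x_1\,dm|$ gives $V=0$ by optional stopping, while $V^n\ge C^{-1}n^{-1/2}$. The reward $G(m)=-\mathcal W_1(\mathsf T_\#m,\lambda)$ gives $V=0$ and $V^n\le-C^{-1}n^{-1/d}$. The latter is the quantization obstruction used for control problems in \cite{ddj24}.
\end{Remark}

\appendix
\section{Auxiliary estimates}

\begin{Lemma}\label{tail}
Let $\zeta=\zeta_k(z,\pi)$ and $\beta:=1+|x|+\|\pi\|$. Then $|\E\zeta|\le Ch\beta$, and $\E|\zeta|^p\le Ch\beta^p$ for $2\le p\le12$. Moreover, for some $\kappa=\kappa(d,L)$,
\begin{equation}\label{big}
\P(|\zeta|>\kappa\beta)\le Ch^4,\qquad\E\big[(\beta^2+|\zeta|^2)\ind_{\{|\zeta|>\kappa\beta\}}\big]\le Ch^2\beta^2 .
\end{equation}
\end{Lemma}

\begin{proof}
We have $|b|+|\sigma|\le C\beta$ and $|c|\le C\beta\ell(e)$. The moment bounds follow from the Burkholder--Davis--Gundy and Kunita inequalities. As $\ell$ is bounded and square integrable, the L\'evy--Khintchine formula shows that each coordinate $\xi$ of $\zeta/\beta$ satisfies $\log\E e^{\pm y\xi}\le C_2he^{C_2y}$ for $y\ge0$, with $C_2=C_2(d,L)$. Chernoff's bound with $y=C_2^{-1}\log(1/h)$ gives the first part of \eqref{big} for $\kappa=4C_2\sqrt d$. The second part follows by the Cauchy--Schwarz inequality.
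\end{proof}

\begin{Lemma}\label{euler}
Let the initial laws belong to $\Pc_L$. For every rule and every strategy,
\[
\dd(m^\tau,\bar m^\tau)^2\le Ch,\qquad\E\,\dd(m^n,\bar m^n)^2\le Ch .
\]
Moreover, there is $\Lambda_0=\Lambda_0(d,L)\ge1$ such that the exit law of any rule $\tau$ in the environment $\bar m^\tau$ has weight at most $\Lambda_0$, and such that \eqref{good} holds whenever $h\le1/n$.
\end{Lemma}

\begin{proof}
Write $\hat X^i_t$ for the continuous-time Euler interpolation, $k(t):=\lfloor t/h\rfloor$, and drop the index $i$ for the mean-field objects. Linear growth and the bound $\|L_n[\bz]\|\le\frac1n\sum_i(1+|x^i|)$ give the standard estimates
\begin{equation}\label{mom}
\frac1n\sum_i\E\sup_t\big(|X^i_t|^{12}+|\hat X^i_t|^{12}\big)\le C,\qquad\E\sup_t\big(|X_t|^{12}+|\hat X_t|^{12}\big)\le C,
\end{equation}
as well as $\frac1n\sum_i\E|\hat X^i_t-\bar X^i_{k(t)}|^2\le Ch$. The second bound in \eqref{mom} controls the weight of the exit laws.

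\step1 Put $\chi^i_t:=(1+|X^i_t|+\|m^n_t\|)\ind_{\{I^i_t\ne\bar I^i_{k(t)}\}}$. The indicator vanishes at $t=1$ and outside a time interval of length at most $h$. So $\frac1n\sum_i\E\int_0^1(\chi^i_t)^2dt\le Ch$. We have
\[
\|m^n_t-\bar m^n_{k(t)}\|\le\frac1n\sum_i\big(|X^i_t-\bar X^i_{k(t)}|+2\chi^i_t\big).
\]
The coefficients of $X^i$ and $\hat X^i$ differ by at most $C(|X^i_t-\bar X^i_{k(t)}|+\|m^n_t-\bar m^n_{k(t)}\|+\chi^i_t)$, with an extra factor $\ell(e)$ for $c$. It\^o's isometry and Gronwall's lemma give $\sup_t\frac1n\sum_i\E|X^i_t-\hat X^i_t|^2\le Ch$. Hence $\E\,\dd(m^n,\bar m^n)^2\le Ch$. For a rule the proof is the same, with expectations in place of averages.

\step2 Fix $i$. Put $s_k:=w(\bar Z^i_k)^{3/2}$ and $y_k:=\max_{k'\le k}s_{k'}-s_k$. Then $s_k^2+y_k^2$ lies between $(W^i_k)^3/2$ and $(W^i_k)^3$. Since $y_{k+1}=(y_k-s_{k+1}+s_k)^+$, the increment of $s_k^2+y_k^2$ is at most
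\[
\xi^i_k:=2(s_k-y_k)(s_{k+1}-s_k)+2(s_{k+1}-s_k)^2 .
\]
Taylor's formula for $w^{3/2}$ and Lemma \ref{tail} give
\[
\E[\xi^i_k|\Gc_k]\le Ch\big((W^i_k)^3+\|\bar m^n_k\|^6\big),\qquad\E[(\xi^i_k)^2|\Gc_k]\le Ch\big((W^i_k)^6+\|\bar m^n_k\|^{12}\big).
\]
Let $S_l:=\frac1n\sum_i(W^i_l)^3$ and $M_l:=\frac1n\sum_i\sum_{k<l}(\xi^i_k-\E[\xi^i_k|\Gc_k])$. As $\|\bar m^n_k\|^6\le CS_k$, we obtain
\[
S_l\le C+Ch\sum_{k<l}S_k+2M_l .
\]
Conditional independence and \eqref{mom} give $\E M_K^2\le C/n$. By Doob's inequality, $\max_lM_l\le1$ outside an event of probability at most $C/n$. When this bound holds, Gronwall's lemma gives $S_K\le\Lambda_0$ for a suitable $\Lambda_0$. Finally, by \eqref{big}, a large step occurs with probability at most $Cnh^3\le C/n$.
\end{proof}

The first half of the next lemma goes back to Kolmogorov and Tikhomirov \cite{kt59}.

\begin{Lemma}\label{static}
The set $\{|\phi|_{\Lip}\le1\}$ is small for $|\cdot|_w$. The set $\{\pi\ge0:\la w,\pi\ra\le1\}$ is small for $\|\cdot\|$.
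\end{Lemma}

\begin{proof}
Consider first the unit cube. Order the $q^d$ points of a grid of mesh $1/q$ along a path of nearest neighbours. Round a $1$-Lipschitz function bounded by $1$ down to multiples of $1/q$. The result changes by at most one unit along each edge, so there are at most $(2q+1)3^{q^d}$ outcomes. Given a subprobability measure, move its mass to the grid and round its cumulative masses along the path down to multiples of $q^{-d}$. There are at most $\binom{2q^d}{q^d}\le4^{q^d}$ outcomes, and summation by parts shows that the error is at most $C/q$. In both cases, accuracy $\eps$ costs at most $C\eps^{-d}$, and it costs nothing once $\eps\ge C$.

Now let $\bS_s:=\{2^s\le w<2^{s+1}\}$. For each $\iota$, this set lies in a centred cube of side $C2^{s/2}$. On $\bS_s$ we must approximate $\phi$ within $\eps2^s$. After rescaling, this costs $C(\eps2^{s/2})^{-d}$. The mass of $\pi$ on $\bS_s$ is at most $2^{-s}$, so approximating its restriction within $\eps2^{-s/4}$ costs $C(\eps2^{s/4})^{-d}$. It remains to sum over $s\ge0$.
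\end{proof}

The last lemma follows the dyadic argument of \cite{fg15}. We give the proof because our variables are not identically distributed.

\begin{Lemma}\label{indep}
Let $Z^1,\dots,Z^n$ be independent, and suppose that the average $m$ of their laws satisfies $\la w^3,m\ra\le\Lambda$. Then $\E\|L_n[Z^1,\dots,Z^n]-m\|^2\le Cr_n^2$.
\end{Lemma}

\begin{proof}
Let $\pi:=L_n[Z^1,\dots,Z^n]-m$. Partition $\bS_s$ according to the value of $\iota$ and to the dyadic subcubes of generation $p$ of the enclosing cube, and call this partition $\mathcal Q_{s,p}$. Approximating $\phi$ by its values at the centres of the subcubes, we get, for $|\phi|_{\Lip}\le1$,
\[
|\la\phi\ind_{\bS_s},\pi\ra|\le C2^{s/2}\Big(\sum_{p\le p_0}2^{-p}\sum_{Q\in\mathcal Q_{s,p}}|\pi(Q)|+2^{-p_0}|\pi|(\bS_s)\Big).
\]
Independence gives $\E\,\pi(Q)^2\le m(Q)/n$. So the inner sum has $L^2$ norm at most $C2^{pd/2}\sqrt{m(\bS_s)/n}$. Also, $|\pi|(\bS_s)$ has $L^2$ norm at most $2\sqrt{m(\bS_s)}$. Take $2^{p_0}$ of order $n^{1/d}$. The right side then has $L^2$ norm at most $C2^{s/2}\sqrt{m(\bS_s)}\,r_n\le C2^{-s}r_n$, and we sum over $s$.
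\end{proof}

\end{document}
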